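\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\title{Internal tangent spaces from curves and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu proved that the plots of dimension at most two determine
the internal tangent space of a diffeological space.
We give a short proof, which writes down the inverse of the comparison map
and checks it with two substitutions.
The proof shows that the tangent space is presented by curves, subject only to
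the relations which say that velocity is linear on each two-dimensional plot.

We then use these relations to give direct proofs of their theorems on the
tangent bundles of diffeological groups and of spaces of smooth maps into a manifold.
In the second case, their compactness hypothesis is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeology describes the smooth structure of a set by listing the smooth maps
into it from Euclidean open sets, which are called plots.
Hector~\cite{He} assembled the tangent spaces of these open sets into a vector space
$T_x(X)$ for each point $x$ of a diffeological space $X$,
and Hector and Macias-Virgos~\cite{HM} applied this construction to groups.
Christensen and Wu~\cite{CW1,CW2} named it the internal tangent space,
corrected parts of the earlier theory, and developed it systematically.
Related tangent functors have since been studied by Blohmann~\cite{B} and Taho~\cite{T}.

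The definition of $T_x(X)$ involves plots of every dimension.
The main structural result about it in~\cite{CW1} is Proposition~3.4,
which says that $T_x(X)$ does not change when the diffeology is replaced by the one
generated by the plots $\R^2 \to X$.
The difficulty is to show that the comparison map is injective.
Christensen and Wu do this by rewriting an arbitrary finite sum of defining relations
in three stages.
They first reduce to relations with one-dimensional domain,
then merge repeated occurrences of higher-dimensional plots by induction,
and finally remove the remaining occurrences using a second-order Taylor factorization.
The result is recalled in later work such as~\cite{Ci}, but we know of no other proof.

In this paper, we construct the inverse map directly (Theorem~\ref{thm:main}).
It sends the vector $p_*(v)$ to the velocity of the curve $t \mapsto p(tv)$.
One two-dimensional plot shows that this rule is linear in $v$,
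and a second shows that it respects changes of plot.
No sums of relations are examined, and there is no induction or division into cases.

The second of these plots comes from Hadamard's lemma: one factors $t$ out of a curve
and lets that factor vary independently.
This device is already used in~\cite[Example~3.25 and the proof of Proposition~4.27]{CW1}
to show that particular vectors vanish,
and a variant of it is the last stage of the proof described above.
Our observation is that, when applied to an arbitrary change of plot,
it makes all of the rewriting unnecessary.

After recalling some terminology in Section~\ref{s:background},
we give the proof in Section~\ref{s:spaces}.
In Section~\ref{s:bundles}, we treat the two principal computations of tangent bundles
in~\cite{CW1} by the same method.
Subsection~\ref{ss:groups} shows that the tangent bundle of a diffeological group
has smooth fibrewise operations and is trivial.
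Subsection~\ref{ss:function} identifies the tangent bundle of $C^\infty(X,N)$
with $C^\infty(X,TN)$, for any diffeological space $X$ and any manifold $N$.
None of the proofs relies on a result of~\cite{CW1} or~\cite{HM}.

\medskip

Vector spaces are real.
Manifolds are smooth, Hausdorff and second countable,
and have finite dimension and empty boundary.
Numbered references to~\cite{CW1} follow the version dated November~14, 2015.

\section{Background}\label{s:background}

This section fixes terminology. Details can be found in~\cite{I}.

\begin{de}
A \dfn{diffeological space} is a set $X$ with a collection of maps $U \to X$,
called \dfn{plots}, where $U$ ranges over the open subsets of all $\R^n$.
The collection must contain the constant maps,
be closed under precomposition with smooth maps,
and contain every map that is locally a plot.
A map of diffeological spaces is \dfn{smooth} if it carries plots to plots.
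\end{de}

The \dfn{dimension} of a plot is that of its domain.
A map is a plot of the diffeology \dfn{generated} by a given family of maps
exactly when, near each point, it is constant or factors smoothly through a member of the family.

Manifolds have their usual smooth maps as plots.
The plots of a subset are the plots of the ambient space that land in it,
and the plots of a product are the maps whose components are plots.
A map $U \to C^\infty(X,Y)$ is a plot if its adjoint $U \times X \to Y$ is smooth.
It follows that smooth maps $Z \to C^\infty(X,Y)$ correspond to smooth maps $Z \times X \to Y$.
A \dfn{diffeological group} is a group with a diffeology for which
multiplication and inversion are smooth.

\section{Tangent spaces}\label{s:spaces}

We recall the internal tangent space in Subsection~\ref{ss:internal}
and prove the main theorem in Subsection~\ref{ss:two}.

\subsection{Internal tangent spaces and velocities}\label{ss:internal}

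Fix a diffeological space $X$ and a point $x \in X$.
A \dfn{pointed plot} is a plot $p : U \to X$ with $p(0) = x$,
where $U$ is a connected open neighbourhood of $0$ in some $\R^n$.

\begin{de}[\cite{He,CW1}]
The \dfn{internal tangent space} $T_x(X)$ is the colimit, in vector spaces,
of the spaces $T_0(U) = \R^n$ over the pointed plots $p : U \to X$.
That is, it is the universal vector space with linear maps $p_* : \R^n \to T_x(X)$ such that
\begin{equation}\label{eq:chain}
  (q \circ f)_* = q_* \circ Df(0)
\end{equation}
for each pointed plot $q : V \to X$ and each smooth map $f : U \to V$ with $f(0) = 0$.
\end{de}

Taking $f$ to be an inclusion shows that $p_*$ depends only on the germ of $p$ at $0$.
So a formula for a pointed plot only needs to make sense near $0$.
A smooth map $\phi : X \to Y$ induces a linear map $\phi_* : T_x(X) \to T_{\phi(x)}(Y)$
with $\phi_* \circ p_* = (\phi \circ p)_*$.

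A \dfn{curve at $x$} is a one-dimensional pointed plot $c$,
and its \dfn{velocity} is $[c] = c_*(1)$.
We also write $[c(t)]$, where the letter $t$ always denotes the parameter of the curve.
By~\eqref{eq:chain},
\begin{equation}\label{eq:line}
  p_*(v) = [p(tv)] ,
\end{equation}
so the velocities span $T_x(X)$.
For a two-dimensional pointed plot $P$, the linearity of $P_*$ now reads
\begin{equation}\label{eq:planar}
  [P(at,bt)] = a\,[P(t,0)] + b\,[P(0,t)] \qquad (a,b \in \R).
\end{equation}
We call these the \dfn{planar relations}.

\subsection{Two-dimensional plots suffice}\label{ss:two}

Part~(2) of the following theorem is~\cite[Proposition~3.4]{CW1}.

\begin{thm}\label{thm:main}
Let $X$ be a diffeological space and let $x \in X$.
\begin{enumerate}
\item The vector space $T_x(X)$ is generated by the germs of curves at $x$,
subject only to the planar relations.
\item Let $X'$ be the set $X$ with the diffeology generated by the plots $\R^2 \to X$.
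Then the identity map $X' \to X$ is smooth, and $T_x(X') \to T_x(X)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $W$ be the vector space with one generator $\gen{c}$ for each germ of a curve at $x$,
and with relations~\eqref{eq:planar}, written with angle brackets.
Taking $a = b = 0$ shows that the constant curve is zero in $W$.
We will construct an inverse to the linear map $\mu : W \to T_x(X)$ sending $\gen{c}$ to $[c]$.
For an $n$-dimensional pointed plot $p$, define
\[
  \lambda_p : \R^n \to W, \qquad \lambda_p(v) = \gen{p(tv)} .
\]
This map is linear, because the planar relations for $P(s,t) = p(sv+tw)$ say that
\[
  \lambda_p(av+bw) = a\,\lambda_p(v) + b\,\lambda_p(w) .
\]

Next, suppose that $p = q \circ f$ as in~\eqref{eq:chain}, and fix $v \in \R^n$.
For $t$ near $0$ we have $f(tv) = t\,h(t)$,
where $h(t) = \int_0^1 Df(rtv)\,v \, dr$ is smooth and $h(0) = Df(0)\,v$.
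The planar relation for $P(s,t) = q(s\,h(t))$ with $a = b = 1$ gives
\[
  \lambda_p(v) = \gen{q(t\,h(t))} = \gen{q(t\,h(0))} + \gen{q(0)} = \lambda_q(Df(0)\,v) .
\]

By the universal property, there is a linear map $\lambda : T_x(X) \to W$
with $\lambda(p_*(v)) = \gen{p(tv)}$.
It sends $[c]$ to $\gen{c}$.
Since these elements span the two spaces, $\lambda$ is inverse to $\mu$.

(2) Every plot of $X'$ is a plot of $X$.
Conversely, an open ball in $\R$ or $\R^2$ is a smooth retract of $\R^2$ up to diffeomorphism,
so every plot of $X$ of dimension $1$ or $2$ locally factors through a plot $\R^2 \to X$.
Thus $X$ and $X'$ have the same plots in these dimensions,
and (1) gives the same presentation for $T_x(X')$ and $T_x(X)$.
\end{proof}

One-dimensional plots do not suffice, as was observed in~\cite[Example~3.22]{CW1}.
Here is a quick verification.

\begin{ex}
Let $X$ be $\R^2$ with the diffeology generated by the smooth maps $\R \to \R^2$, and let $x = 0$.
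The function $\phi(a,b) = \sqrt[3]{a^2 b}$ is linear on each line through the origin.
For every pointed plot $p$ of $X$, the derivative $Dp(0)$ has rank at most $1$,
so $\phi \circ Dp(0)$ is linear.
By the chain rule, these maps define a linear functional on $T_0(X)$.
It takes the value $1$ on
\[
  [(t,t)] - [(t,0)] - [(0,t)] .
\]
This vector is therefore non-zero, while its image in $T_0(\R^2)$ vanishes by~\eqref{eq:planar}.
\end{ex}

\section{Tangent bundles}\label{s:bundles}

We now let the curves depend on parameters.
Subsection~\ref{ss:families} describes Hector's diffeology in these terms,
and the following two subsections apply the planar relations to groups and to function spaces.

\subsection{Definitions and families of curves}\label{ss:families}

Let $TX = \coprod_{x \in X} T_x(X)$.
A plot $p : U \to X$ of dimension $n$ has a tangent map
\[
  Tp : U \times \R^n \to TX, \qquad Tp(u,v) = [p(u+tv)] \in T_{p(u)}(X) .
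\]

\begin{de}[\cite{He,CW1}]
A \dfn{diffeological vector space over $X$} is a smooth map $V \to X$
whose fibres are vector spaces, such that the zero section,
the addition $V \times_X V \to V$ and the scalar multiplication $\R \times V \to V$ are smooth.
We write $T^H(X)$ for $TX$ with \dfn{Hector's diffeology}, which is generated by the maps $Tp$.
We write $T^{dvs}(X)$ for $TX$ with the smallest diffeology
that contains Hector's and gives a diffeological vector space over $X$.
The fibres, regarded as subspaces, are denoted $T_x^H(X)$ and $T_x^{dvs}(X)$.
\end{de}

The projection and the zero section of $T^H(X)$ are always smooth,
since $Tp(u,v)$ lies over $p(u)$ and $Tp(u,0) = 0$.
So $T^H(X) = T^{dvs}(X)$ as soon as addition and scalar multiplication are smooth on $T^H(X)$.

A \dfn{family of curves} is a plot $C : U \times I \to X$,
where $I$ is an open interval containing $0$.
Define $\partial C : U \to TX$ by $\partial C(u) = [C(u,t)]$.
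The first part of the next lemma also occurs in the proof of~\cite[Proposition~4.25]{CW1}.

\begin{lem}\label{lem:families}
Each map $\partial C$ is a plot of $T^H(X)$.
If every vector in $TX$ is a velocity, then every plot of $T^H(X)$ is locally of this form.
\end{lem}

\begin{proof}
The first claim holds because $\partial C(u) = TC((u,0),(0,1))$.
A plot of $T^H(X)$ is locally either constant or of the form
$u \mapsto Tp(f(u),v(u)) = [p(f(u)+tv(u))]$ with $f$ and $v$ smooth.
If it is constant with value $[c]$, take $C(u,t) = c(t)$.
Otherwise, take $C(u,t) = p(f(u)+tv(u))$ on a small enough product $U \times I$.
\end{proof}

\subsection{Tangent bundles of diffeological groups}\label{ss:groups}

The next result is~\cite[Theorem~4.15]{CW1}, which repairs the proof of~\cite[Proposition~6.8]{HM}.
The idea of adding velocities by multiplying curves, and the trivialization by left translations,
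are both in~\cite{HM}, and the plot $P$ below is essentially the one used in~\cite{CW2}
to show that groups are weakly filtered.
Working with families lets us avoid any result about tangent bundles of products.

\begin{thm}\label{thm:group}
Let $G$ be a diffeological group with identity $e$.
Then $T^H(G) = T^{dvs}(G)$, and so $T_g^H(G) = T_g^{dvs}(G)$ for all $g \in G$.
Moreover, left translation gives an isomorphism $G \times T_e^H(G) \to T^H(G)$
of diffeological vector spaces over $G$.
\end{thm}

\begin{proof}
For curves $c$ and $d$ at $g$, the planar relations for $P(s,t) = c(s)\,g^{-1}d(t)$ are
\[
  a\,[c] + b\,[d] = [c(at)\,g^{-1}d(bt)] .
\]
Since the velocities span $T_g(G)$, it follows that every vector is a velocity.
So by Lemma~\ref{lem:families}, the plots of $T^H(G)$ are exactly the maps
that are locally of the form $\partial C$.
If $C$ and $D$ are families with $C(u,0) = D(u,0)$,
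and $a$ and $b$ are smooth real-valued functions of $u$, then
\[
  a(u)\,\partial C(u) + b(u)\,\partial D(u) = [C(u,a(u)t)\; C(u,0)^{-1} D(u,b(u)t)] ,
\]
which is again locally of that form.
Hence addition and scalar multiplication are smooth, and $T^H(G) = T^{dvs}(G)$.

Let $L_g$ be left multiplication by $g$, and define $F : G \times T_e^H(G) \to T^H(G)$
by $F(g,v) = (L_g)_*(v)$.
This is a linear isomorphism on each fibre. On plots, $F$ and its inverse are given locally by
\begin{align*}
  F(g(u), \partial C(u)) &= [g(u)\,C(u,t)] , \\
  F^{-1}(\partial D(u))  &= \bigl( D(u,0),\ [D(u,0)^{-1} D(u,t)] \bigr) .
\end{align*}
The right-hand sides are plots by Lemma~\ref{lem:families}, so both maps are smooth.
\end{proof}

\subsection{Tangent bundles of function spaces}\label{ss:function}

Let $X$ be a diffeological space, let $N$ be a manifold with its usual tangent bundle $TN$,
and put $Y = C^\infty(X,N)$.
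Pointwise operations make $C^\infty(X,TN)$ a diffeological vector space over $Y$.
For a $k$-dimensional plot $p : U \to Y$, the map
\[
  U \times \R^k \times X \to TN, \qquad
  (u,v,x) \mapsto \frac{d}{dt}\Big|_{t=0}\, p(u+tv)(x) ,
\]
is smooth, as one sees by substituting a plot of $X$ for $x$.
By the chain rule, these maps combine to give a smooth, fibrewise linear map
\[
  \gamma : T^H(Y) \to C^\infty(X,TN) .
\]
It sends the velocity of a curve to its pointwise derivative at $0$.

Christensen and Wu show that $\gamma$ is an isomorphism when $N = \R^n$.
Using a tubular neighbourhood, they deduce the same for all $N$
when $X$ is compact in the final topology defined by its plots~\cite[Propositions~4.27 and~4.28]{CW1}.
We will write down the inverse of $\gamma$ by following the proof of Theorem~\ref{thm:main},
with the integral replaced by the solution of a differential equation.
The equation is a standard one, which is used, for example,
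to construct Brownian motion on a submanifold~\cite[Chapter~3]{Hs}.

We use three classical facts; see~\cite[Theorem~6.15, Chapter~9 and Appendix~D]{L}.
Every manifold embeds as a closed submanifold of some $\R^n$.
Solutions of smooth ordinary differential equations exist locally, are unique,
and depend smoothly on initial values and parameters.
A solution that stays in a compact set during a bounded time interval extends past its ends.

\begin{lem}\label{lem:ode}
Let $N$ be a submanifold of $\R^n$ which is closed as a subset.
There is a smooth map $\Phi : N \times C^\infty(\R,\R^n) \to N$ such that:
\begin{enumerate}
\item $\Phi(c(0),c') = c(1)$ for every smooth $c : \R \to N$. In particular, $\Phi(y,0) = y$.
\item $\frac{d}{dt}\big|_{t=0}\, \Phi(y,tv) = v$ for every $v \in T_y N$,
where a vector is regarded as a constant function.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_z : \R^n \to T_z N$ be the orthogonal projection.
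Given $(y,w)$, consider the equation
\[
  z'(r) = \Pi_{z(r)}\, w(r), \qquad z(0) = y ,
\]
on $N$. Since $|z'| \leq |w|$ and $N$ is closed, the solution stays in a compact subset of $N$
for bounded times, and so it exists for all $r$.
Put $\Phi(y,w) = z(1)$.
Along a plot of $N \times C^\infty(\R,\R^n)$, the equation depends smoothly
on finitely many parameters, so $\Phi$ is smooth.
In~(1), the solution is $c$ itself.
In~(2), let $z$ be the solution for $w = v$.
Then $r \mapsto z(tr)$ is the solution for $w = tv$.
So $\Phi(y,tv) = z(t)$, and $z'(0) = v$.
\end{proof}

\begin{thm}\label{thm:function}
For every diffeological space $X$ and every manifold $N$, the map
\[
  \gamma : T^H(C^\infty(X,N)) \to C^\infty(X,TN)
\]
is an isomorphism of diffeological vector spaces over $C^\infty(X,N)$.
In particular, $T^H(C^\infty(X,N))$ equals $T^{dvs}(C^\infty(X,N))$.
\end{thm}

\begin{proof}
Embed $N$ as a closed submanifold of $\R^n$.
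An element of $C^\infty(X,TN)$ is then a pair of smooth maps $f : X \to N$ and $\xi : X \to \R^n$
with $\xi(x) \in T_{f(x)}N$ for all $x$.
We apply $\Phi$ pointwise in $x$.
Since $\Phi$ is smooth, this turns smooth families of arguments into plots of $Y = C^\infty(X,N)$.
Define
\[
  \sigma : C^\infty(X,TN) \to T^H(Y), \qquad \sigma(f,\xi) = [\Phi(f,t\xi)] \in T_f(Y) .
\]
This map is smooth by the first part of Lemma~\ref{lem:families},
and it is linear in $\xi$ by the planar relations for $P(s,t) = \Phi(f,\, s\xi + t\eta)$.
Lemma~\ref{lem:ode}(2) says that $\gamma \circ \sigma$ is the identity.

Since $\sigma \circ \gamma$ is linear on fibres,
it remains to show that it fixes the velocity of each curve $c$ at $f$.
After precomposing with a smooth map which is the identity near $0$,
we may assume that $c$ is defined on all of $\R$.
Write $c'$ for its pointwise derivative, and consider the plot
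\[
  P(s,t) = \Phi\bigl(f,\ r \mapsto s\,c'(tr)\bigr)
\]
of $Y$. Lemma~\ref{lem:ode}(1), applied to the curves $r \mapsto c(tr)(x)$, gives $P(t,t) = c(t)$.
Also, $P(t,0) = \Phi(f,\,t\,c'(0))$ and $P(0,t) = f$.
The planar relation with $a = b = 1$ therefore gives
\[
  [c] = [\Phi(f,\,t\,c'(0))] = \sigma(\gamma([c])) . \qedhere
\]
\end{proof}

\begin{rem}
Tangent spaces of function spaces have also been studied using other definitions.
Stacey~\cite{St} works with kinematic tangent spaces under a compactness condition on the source.
Blohmann~\cite{B} takes the colimit in diffeological spaces rather than in vector spaces,
and his results include spaces of sections of fibre bundles over arbitrary manifolds.
So we do not claim as new the idea that compactness can be dropped.
\end{rem}

As in~\cite[Corollary~4.29]{CW1}, we obtain~\cite[Proposition~6.3]{HM}.
Write $\Diff(M)$ for the subspace of $C^\infty(M,M)$ consisting of the diffeomorphisms.

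\begin{cor}
If $M$ is a compact manifold, then $\gamma$ identifies $T_{1_M}(\Diff(M))$
with the space of smooth vector fields on $M$.
\end{cor}

\begin{proof}
Since $M$ is compact, the plots of $C^\infty(M,M)$ are continuous for the $C^1$ topology,
and $\Diff(M)$ is open in this topology~\cite[Chapter~2, Section~1]{Hi}.
So $\Diff(M)$ and $C^\infty(M,M)$ have the same germs of pointed plots at $1_M$,
and hence the same tangent space there.
By Theorem~\ref{thm:function}, this is the fibre of $C^\infty(M,TM)$ over $1_M$.
\end{proof}

\begin{thebibliography}{CW2}

\bibitem[B]{B} {\scshape C. Blohmann},
\emph{Elastic diffeological spaces},
in Recent Advances in Diffeologies and Their Applications,
Contemp. Math. \textbf{794}, Amer. Math. Soc. (2024), pp. 49--86.

\bibitem[CW1]{CW1} {\scshape J.D. Christensen and E. Wu},
\emph{Tangent spaces and tangent bundles for diffeological spaces},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{57}(1) (2016), pp. 3--50; arXiv:1411.5425.

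\bibitem[CW2]{CW2} {\scshape J.D. Christensen and E. Wu},
\emph{Tangent spaces of bundles and of filtered diffeological spaces},
Proc. Amer. Math. Soc. \textbf{145} (2017), pp. 2255--2270; arXiv:1510.09182.

\bibitem[Ci]{Ci} {\scshape I. Cinzori},
\emph{The structure of the internal tangent space to a point of the orbit space
of a manifold under a proper Lie group action},
Master's thesis, 2025; arXiv:2511.06415.

\bibitem[He]{He} {\scshape G. Hector},
\emph{G\'eom\'etrie et topologie des espaces diff\'eologiques},
in Analysis and Geometry in Foliated Manifolds (Santiago de Compostela, 1994),
World Sci. Publishing (1995), pp. 55--80.

\bibitem[HM]{HM} {\scshape G. Hector and E. Macias-Virgos},
\emph{Diffeological groups},
Research and Exposition in Mathematics \textbf{25} (2002), pp. 247--260.

\bibitem[Hi]{Hi} {\scshape M.W. Hirsch},
\emph{Differential topology},
Graduate Texts in Mathematics, 33, Springer, 1976.

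\bibitem[Hs]{Hs} {\scshape E.P. Hsu},
\emph{Stochastic analysis on manifolds},
Graduate Studies in Mathematics, 38, Amer. Math. Soc., 2002.

\bibitem[I]{I} {\scshape P. Iglesias-Zemmour},
\emph{Diffeology},
Mathematical Surveys and Monographs, 185, Amer. Math. Soc., 2013.

\bibitem[L]{L} {\scshape J.M. Lee},
\emph{Introduction to smooth manifolds},
second edition, Graduate Texts in Mathematics, 218, Springer, 2013.

\bibitem[St]{St} {\scshape A. Stacey},
\emph{Yet more smooth mapping spaces and their smoothly local properties},
arXiv:1301.5493.

\bibitem[T]{T} {\scshape M. Taho},
\emph{Tangent spaces of diffeological spaces and their variants},
arXiv:2406.04703.

\end{thebibliography}

\end{document}
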